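\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{hypothesis}{Hypothesis $(\mathrm{H}_{R,\ell})$}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
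\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hyp}{(\mathrm{H}_{R,\ell})}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[Hermite functions and capacity]
{The sharp uncertainty principle for Hermite functions and null-controllability beyond efficient sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate from above and from below the best constant in the uncertainty principle for Hermite functions of degree at most $N$ on an arbitrary measurable set $S\subset\RR^d$. Both bounds are given by the same quantity, a local capacity of $S$. This characterizes, in every dimension, the sets that satisfy a spectral inequality with a prescribed sublinear exponent.

We also prove that the heat equation of the harmonic oscillator is null-controllable in every time from sets of exponentially decaying density, and from sets that are thick on an arbitrary sublinear scale. The second result answers a question of Alphonse and Seelmann. In dimension one we obtain a necessary and sufficient condition for null-controllability in every time.
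\end{abstract}
\maketitle

\section{Introduction}

Let $\cE_N$ be the span of the Hermite functions on $\RR^d$ of degree at most $N$. It is the spectral subspace of $H=-\Delta+|x|^2$ for energies up to $2N+d$. For a measurable set $S\subset\RR^d$ we determine the size of
\[
 \sigma_N(S)=\log\sup_{0\ne f\in\cE_N}\frac{\norm{f}_{L^2(\RR^d)}}{\norm{f}_{L^2(S)}}\in[0,\infty].
\]
Following Dicke, Seelmann, and Veseli\'c \cite{DSV}, we call $S$ \emph{efficient} if $\sigma_N(S)=O(N^\zeta)$ for some $\zeta<1$.

Write $Q(x,\rho)=x+[-\rho,\rho]^d$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The main result of that paper, \cite[Theorem~2.1]{DSV}, gives $\sigma_N(S)=O(N^{(1+\beta)/2})$ if, for some $\rho>0$ and $\gamma\in(0,1)$,
\begin{equation}\label{eq:cubes}
 |S\cap Q(k,\rho/2)|\ge\gamma^{1+|k|^\beta}\rho^d\quad\text{for all }k\in(\rho\ZZ)^d.
\end{equation}
Its companion \cite[Theorem~2.7]{DSV} gives $\sigma_N(S)=O(N^{1-(\eps-\alpha)/2})$ if
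\begin{equation}\label{eq:balls}
 \frac{|S\cap B(x,\rho(x))|}{|B(x,\rho(x))|}\ge\gamma^{1+|x|^\alpha}
 \quad\text{and}\quad \rho(x)\le C\langle x\rangle^{1-\eps}\quad\text{for all }x\in\RR^d.
\end{equation}
These sets are efficient for $0\le\beta<1$ and for $0\le\alpha<\eps\le1$, respectively. Both results extend \cite{BJP,MP}. The most general bound of this type that we know is due to Alphonse and Seelmann \cite[Theorem~2.1]{AS}: if every $x$ with $|x|\le C\sqrt N$ is the center of a ball of radius at most $r$ in which $S$ has density at least $\gamma$, then
\begin{equation}\label{eq:AS}
 \sigma_N(S)\le C(1+r^2+r\sqrt N)\log(C/\gamma).
\end{equation}
For other confining potentials see \cite{AS,DSV2,Wang,Zhu,ZZ}.

All of these are sufficient conditions on the density of $S$. We go beyond them in three respects.
\begin{enumerate}[(i)]
\item We bound $\sigma_N(S)$ from both sides, without any hypothesis on $S$. In particular, we characterize the efficient sets and their exponents.
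\item We prove null-controllability in every time whenever $\sigma_N(S)=o(N)$, and also at the endpoints $\beta=1$ in \eqref{eq:cubes} and $\alpha=\eps$ in \eqref{eq:balls}.
\item For $d=1$ we characterize null-controllability in every time. The optimal range in \eqref{eq:cubes} is then $\beta<2$.
\end{enumerate}
These results address the following two questions.

\subsection*{Which sets are efficient?}
For the Laplacian on $\RR^d$, both the spectral inequality and null-controllability are equivalent to thickness \cite{EV,WWZZ}. For $H$, the density of $S$ does not determine the answer. Sets of density $\e^{-c|x|^b}$ with $1<b<2$ may or may not be efficient, see Example~\ref{ex:cantor} and Remark~\ref{rem:notefficient}. It turns out that thickness has to be measured by capacity, after an exponentially small part of $S$ has been discarded.

\subsection*{Can one control from sets that are not efficient?}
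The control results in the papers above come from the Lebeau--Robbiano iteration, which needs a summability condition on $\sigma_N(S)/N$ along a geometric sequence. For sets of fixed density on a variable scale $\rho(x)$, this reaches $\rho(x)=|x|/(\log|x|\,(\log\log|x|)^a)$ with $a>2$. Whether every sublinear scale is allowed is asked in \cite[Section~2.2.1]{AS}. Linear scales are not allowed, as Miller showed for half-spaces \cite{Miller}. We replace the iteration by a local analysis at the point where a solution touches a Gaussian barrier, and answer the question positively. Table~\ref{table} shows what the method gives for \eqref{eq:cubes}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
dimension & proved in \cite{DSV} & proved here & counterexamples\\
\hline\hline
$d=1$ & $\beta<1$ & $\beta<2$ & $\beta\ge2$\\
\hline
fixed $d\ge2$ & $\beta<1$ & $\beta\le1$ & $\beta\ge2$ or $\beta>d/(d-1)$\\
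\hline
all $d$ at once & $\beta<1$ & $\beta\le1$ & $\beta>1$\\
\hline
\end{tabular}
\vspace{1em}
\caption{Exponents for which \eqref{eq:cubes} implies null-controllability in every time}
\label{table}
\end{table}

\subsection*{Outline}
Section~\ref{sec:main} contains the characterization of efficient sets, and Section~\ref{sec:control} the results on control. The general two-sided estimate is Theorem~\ref{thm:gen} in Section~\ref{sec:gen}. We prepare its proof in Section~\ref{sec:local} and give it in Section~\ref{sec:proof}. The statements of Sections~\ref{sec:main} and~\ref{sec:control} are proved in Sections~\ref{sec:deduce} and~\ref{sec:controlproofs}.

\section{Main results and discussion}\label{sec:main}

Let $\cP_n$ be the space of complex polynomials in $d$ variables of degree at most $n$, so that $\cE_N=\e^{-|x|^2/2}\cP_N$. We write $\norm{\cdot}$ for the norm of $L^2(\RR^d)$, and $\DD(x,\rho)\subset\CC^d$ for the closed polydisc with center $x$ and radius $\rho$. The positive constants $c$ and $C$ may change from line to line.

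\begin{definition}
The \emph{capacity} of a subset $E$ of a cube $Q$ is
\[
 \cp(E,Q)=\inf\Bigl\{\Bigl(\frac{\sup_E|P|}{\sup_Q|P|}\Bigr)^{1/m}\colon m\in\NN,\ 0\ne P\in\cP_m\Bigr\},
\]
with $\cp(\emptyset,Q)=0$. For measurable $S\subset\RR^d$ and $\ell>0$ we put
\[
 \cp_\ell(S,Q)=\inf\bigl\{\cp((S\cap Q)\setminus Z,Q)\colon |Z|\le\e^{-\ell}|Q|\bigr\}.
\]
\end{definition}

The first quantity is the classical Chebyshev constant of pluripotential theory, see \cite{AT}, normalized by a real cube. If $d=1$ and $E$ is compact, it agrees up to a factor $4$ with the logarithmic capacity of $E$ divided by $|Q|$. In every dimension, the Remez inequality of Brudnyi and Ganzburg \cite{BG} states that
\begin{equation}\label{eq:remez}
 \cp(E,Q)\ge\frac{|E|}{4d|Q|}.
\end{equation}
The second quantity is non-decreasing in $\ell$. It is a quantitative relative of the minimal carrier capacity from the theory of orthogonal polynomials, see \cite{ST}.

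\begin{theorem}\label{thm:main}
Let $S\subset\RR^d$ be measurable and $\beta\in[0,1)$. The following are equivalent.
\begin{enumerate}[(i)]
\item There is $C>0$ such that
\[
 \norm{f}\le\exp\bigl(CN^{(1+\beta)/2}\bigr)\norm{f}_{L^2(S)}\quad\text{for all }N\in\NN\text{ and }f\in\cE_N.
\]
\item There are $a,\rho,\kappa>0$ such that
\[
 \cp_{a\langle x\rangle^{1+\beta}}\bigl(S,Q(x,\rho\langle x\rangle^\beta)\bigr)\ge\kappa\quad\text{for all }x\in\RR^d.
\]
\end{enumerate}
In particular, $S$ is efficient if and only if \textup{(ii)} holds for some $\beta\in[0,1)$.
\end{theorem}

Statement (i) is the conclusion of \cite[Theorem~2.1]{DSV}, except that we do not track the dependence of $C$ on the dimension. Thus (ii) is the weakest hypothesis under which that conclusion holds. It also shows that decaying density and growing holes have the same effect. Under \eqref{eq:balls}, the set $S$ is thick in capacity on the scale $\langle x\rangle^{1-\eps+\alpha}$.

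The next two examples are verified in Section~\ref{sec:deduce}. The first shows that the exponents in \cite{DSV} cannot be lowered under the hypotheses made there.

\begin{example}\label{ex:sharp}
Fix $\gamma\in(0,1)$. For $\beta>0$ let $S_\beta$ be the union of the cubes with center $k\in\ZZ^d$ and volume $\gamma^{1+|k|^\beta}$. This set satisfies \eqref{eq:cubes}, and for $\beta<1$ we have $\sigma_N(S_\beta)\asymp N^{(1+\beta)/2}$ as $N\to\infty$.

Similarly, let $0<\alpha<\eps\le1$ and $a_j=j^{1/\eps}$, $j\in\NN$. The union $S$ of the slabs $\{|y_1\pm a_j|\le a_j^{1-\eps}\exp(-a_j^\alpha)\}$ satisfies \eqref{eq:balls} with $\rho(x)=C\langle x_1\rangle^{1-\eps}$ and some $\gamma$, and $\sigma_N(S)\asymp N^{1-(\eps-\alpha)/2}$.
\end{example}

The second shows that those hypotheses are far from necessary.

\begin{example}\label{ex:cantor}
Let $\cC\subset[0,1]$ be the middle-thirds Cantor set, let $\beta\in(0,1)$, and put
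\[
 S=\bigl\{y\in\RR^d\colon\dist(y,\ZZ^d+\cC^d)\le\exp(-|y|^{1+\beta})\bigr\}.
\]
Then $\sigma_N(S)\asymp N^{(1+\beta)/2}$. The density of $S$ in $Q(x,1)$ is at most $C\exp(-c|x|^{1+\beta})$, and \eqref{eq:AS} gives no sublinear bound. The exponent $1+\beta$ is extremal, because (ii) forces $S$ to have density at least $\exp(-a\langle x\rangle^{1+\beta})$ in the cubes that occur there.
\end{example}

\begin{remark}
Hausdorff contents and capacities have been used to give sufficient conditions for observability from sets of measure zero, with the supremum norm on the sensor set, see \cite{GLMO,HWW}. Our proof that (ii) implies (i) follows the method of Kovrijkine \cite{Kov}, as do \cite{AS,BJP,DSV,MP}. The main work lies in the converse.
\end{remark}

\section{Application to null-controllability}\label{sec:control}

Consider the equation
\begin{equation}\label{eq:system}
 \partial_t\varphi+H\varphi=\mathbf 1_Sv,\qquad\varphi(0)=\varphi_0\in L^2(\RR^d).
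\end{equation}
It is \emph{null-controllable in time $T$} if for every $\varphi_0$ some $v\in L^2((0,T)\times\RR^d)$ gives $\varphi(T)=0$. By duality \cite[Theorem~2.44]{Coron}, this holds if and only if there is $C_T$ with
\begin{equation}\label{eq:obs}
 \norm{\e^{-TH}f}^2\le C_T\int_0^T\norm{\e^{-tH}f}_{L^2(S)}^2\dd t\quad\text{for all }f\in L^2(\RR^d).
\end{equation}

\begin{theorem}\label{thm:control}
Let $S\subset\RR^d$ be measurable. Each of the following conditions implies that \eqref{eq:system} is null-controllable in every time $T>0$.
\begin{enumerate}[(a)]
\item $\sigma_N(S)=o(N)$ as $N\to\infty$.
\item There are $B>0$ and radii $r(R)\ge1$ with $r(R)=o(R)$ such that, for all large $R$,
\[
 \frac{|S\cap Q(x,r(R))|}{|Q(x,r(R))|}\ge\exp\Bigl(-\frac{BR}{r(R)}\Bigr)\quad\text{for all }|x|\le R.
\]
\end{enumerate}
\end{theorem}

Suppose that $S$ has density at least $\gamma$ in the balls $B(x,\rho(x))$, where $\rho$ is locally bounded and $\rho(x)=o(|x|)$. Then (a) holds by \eqref{eq:AS}, which settles the question from \cite{AS}. Condition (b) with constant $r$ covers \eqref{eq:cubes} for $\beta=1$ and all $\gamma$ and $\rho$. With $r(R)=CR^{1-\eps}$ and the Vitali covering lemma, it also covers \eqref{eq:balls} for $\alpha=\eps$.

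\begin{theorem}\label{thm:line}
Let $S\subset\RR^d$ be measurable. If \eqref{eq:system} is null-controllable in every time $T>0$, then for every $\eps>0$ there is $R_\eps$ such that
\begin{equation}\label{eq:nec}
 |S\cap B(x,\eps|x|)|\ge\e^{-\eps|x|^2}\quad\text{for all }|x|\ge R_\eps.
\end{equation}
For $d=1$ this condition is also sufficient.
\end{theorem}

In particular, the assumption $\rho(x)=o(|x|)$ above cannot be relaxed. In higher dimensions there is a second obstruction.

\begin{proposition}\label{prop:negative}
Let $d\ge2$. Suppose that $S$ is covered by balls $B(x_j,r_j)$, $j\in\NN$, with $0<r_j<1$ and $\sum_j(\log(1/r_j))^{1-d}<\infty$. Then \eqref{eq:system} is not null-controllable in any time.
\end{proposition}

\begin{example}
The union of the balls $B(|k|k,\e^{-|k|^3})$, $0\ne k\in\ZZ^d$, satisfies \eqref{eq:nec}. For $d\ge2$, Proposition~\ref{prop:negative} applies to it. Hence \eqref{eq:nec} is sufficient only in dimension one.
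\end{example}

Condition \eqref{eq:cubes} with $\beta<2$ implies \eqref{eq:nec}, whereas $S_\beta$ violates \eqref{eq:nec} for $\beta\ge2$. Moreover, Proposition~\ref{prop:negative} applies to $S_\beta$ if $\beta(d-1)>d$. Together with Theorem~\ref{thm:control}\,(b), this gives all entries of Table~\ref{table} and the following statement.

\begin{corollary}
For $d=1$, condition \eqref{eq:cubes} guarantees null-controllability in every time if and only if $\beta<2$. It does so in all dimensions if and only if $\beta\le1$.
\end{corollary}

\begin{remark}
For fixed $d\ge2$ we do not obtain a characterization of null-controllability. The exponents $\beta\in(1,2)$ with $\beta\le d/(d-1)$ remain undecided. Also, our proofs of null-controllability argue by contradiction and give no explicit bound on $C_T$.
\end{remark}

\section{Localization and the general theorem}\label{sec:gen}

Elements of $\cE_N$ are concentrated at distance $O(\sqrt N)$ from the origin and have frequencies of size $O(\sqrt N)$. The following form of this fact is close to those in \cite{BJP,DSV}. Part (c) is a pointwise version of the good cubes of \cite{Kov}.

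\begin{lemma}\label{lem:hermite}
There is $C=C(d)$ such that the following holds for all $N\in\NN$ and $f\in\cE_N$.
\begin{enumerate}[(a)]
\item If $b^2\ge12N$, then $\norm{f}^2_{L^2(\RR^d\setminus Q(0,b))}\le3d\,\e^{-b^2/12}\norm{f}^2$.
\item $|f(x+z)|\le CN^{d/2}\e^{C(\sqrt N|z|+|z|^2)}\norm{f}$ for all $x\in\RR^d$ and $z\in\CC^d$.
\item There is a set $G\subset\RR^d$ with $\norm{f}^2_{L^2(G)}\ge\frac34\norm{f}^2$ such that
\[
 |f(x+z)|\le C\e^{C(\sqrt N|z|+|z|^2)}|f(x)|\quad\text{for all }x\in G,\ z\in\CC^d.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In terms of creation and annihilation operators one sees that $x_i$ and $\partial_i$ map $\cE_n$ to $\cE_{n+1}$ with norm at most $\sqrt{2(n+1)}$. For every multi-index $\alpha$ it follows that
\begin{equation}\label{eq:bernstein}
 \max\{\norm{x^\alpha f}^2,\norm{\partial^\alpha f}^2\}\le(2(N+|\alpha|))^{|\alpha|}\norm{f}^2.
\end{equation}
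With $j=\lfloor b^2/12\rfloor\ge N$, the left-hand side in (a) is at most $b^{-2j}\sum_i\norm{x_i^jf}^2\le d\,3^{-j}\norm{f}^2$. This proves (a).

Let $G$ be the set where $|\partial^\alpha f(x)|^2\le(A(N+|\alpha|))^{|\alpha|}|f(x)|^2$ for all $\alpha$. By \eqref{eq:bernstein}, the integral of $|f|^2$ over its complement is at most $\sum_{\alpha\ne0}(2/A)^{|\alpha|}\norm{f}^2\le\frac14\norm{f}^2$ for a suitable $A=A(d)$. Now (c) follows from Taylor's formula and
\[
 \sum_{j\ge0}\frac{t^j(N+j)^{j/2}}{j!}\le C\e^{C(\sqrt Nt+t^2)},\qquad t\ge0.
\]
Part (b) follows in the same way, since \eqref{eq:bernstein} and the embedding $H^d\subset L^\infty$ give $\norm{\partial^\alpha f}_\infty\le CN^{d/2}(C(N+|\alpha|))^{|\alpha|/2}\norm{f}$.
\end{proof}

Put $R\approx\sqrt N$. By the lemma, $f$ grows by at most a factor $\e^{C\ell}$ over the distance $\min\{\ell/R,\sqrt\ell\}$. This suggests the following condition on $S$, in which $R,\ell\ge1$ and $\kappa\in(0,1)$ is fixed.

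\begin{hypothesis}
For every $x\in\RR^d$ with $|x|\le R$ there is $\rho$ such that
\[
 \frac1R\le\rho\le\min\Bigl\{\frac\ell R,\sqrt\ell\Bigr\}\qquad\text{and}\qquad
 \cp_\ell(S,Q(x,\rho))\ge\kappa^{\max\{1,\ell/R^2\}}.
\]
\end{hypothesis}

The hypothesis becomes weaker as $\ell$ grows. Let $\ell_S(R)\in[1,\infty]$ be the infimum of those $\ell$ for which it holds. For efficient sets only the range $\ell\le R^2$ matters, in which the upper bound for $\rho$ is $\ell/R$ and the lower bound for the capacity is $\kappa$.

\begin{theorem}\label{thm:gen}
There is $\kappa_0=\kappa_0(d)\in(0,1)$, and for every $\kappa\in(0,\kappa_0]$ there is $K=K(d,\kappa)\ge1$, such that the following holds for all measurable $S\subset\RR^d$, all $N\in\NN$, and all $R,\ell\ge1$.
\begin{enumerate}[(a)]
\item If $R^2\ge KN$ and $\Hyp$ holds, then $\sigma_N(S)\le K\ell$.
\item If $R^2\le N/K$ and $\ell\ge K(1+\sigma_N(S))$, then $\Hyp$ holds, and one can take $\rho=\min\{\ell/R,\sqrt\ell\}$ for every $x$.
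\end{enumerate}
In particular, for all $N\ge K$,
\[
 K^{-1}\ell_S\bigl(\sqrt{N/K}\bigr)-1\le\sigma_N(S)\le K\,\ell_S\bigl(\sqrt{KN}\bigr).
\]
\end{theorem}

\section{Local estimates and reduction of the degree}\label{sec:local}

In this section $c$ and $C$ depend only on $d$. We start with two estimates that propagate smallness. The first uses capacity.

\begin{lemma}\label{lem:cap}
Let $E\subset Q=Q(x,\rho)$ satisfy $\cp(E,Q)\ge\kappa>0$. If $F$ is entire and $|F|\le\e^M|F(x)|$ on $\DD(x,4\rho/\kappa)$, where $M\ge1$, then $\sup_E|F|\ge\frac12\kappa^{3M}|F(x)|$.
\end{lemma}

\begin{proof}
Let $P$ be the Taylor polynomial of $F$ at $x$ of degree $m=\lceil M\rceil+1\le3M$. Cauchy's estimates on complex lines through $x$ give
\[
 \sup_Q|F-P|\le\e^M(\kappa/4)^m|F(x)|\le\tfrac12\kappa^m|F(x)|.
\]
On the other hand, $\sup_E|P|\ge\kappa^m|P(x)|=\kappa^m|F(x)|$.
\end{proof}

The second uses measure and is needed only in Section~\ref{sec:controlproofs}. It is a standard variant of \cite[Lemma~1]{Kov}, and we recall the argument.

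\begin{lemma}\label{lem:measure}
Let $E\subset Q(x,\rho)$ satisfy $|E|\ge\e^{-L}|Q(x,\rho)|$, where $L\ge1$. Then every entire $F$ satisfies
\[
 \sup_{\DD(x,\rho)}|F|\le\Bigl(\sup_E|F|\Bigr)^{\vartheta}\Bigl(\sup_{\DD(x,2\rho)}|F|\Bigr)^{1-\vartheta}\quad\text{with }\vartheta=c/L.
\]
\end{lemma}

\begin{proof}
First let $\Omega\subset\CC$ be a fixed bounded convex neighborhood of $[0,1]$, and let $E'\subset[0,1]$ be compact with $|E'|>0$. The Green potential $U$ in $\Omega$ of the normalized Lebesgue measure on $E'$ is at most $C\log(\e/|E'|)$. On any fixed compact subset of $\Omega$ it is bounded below by a positive constant. The harmonic measure of $E'$ is at least $U/\sup U$. So the two-constants theorem holds on that compact subset with exponent $c/\log(\e/|E'|)$.

Now let $y\in Q(x,\rho)$. Polar coordinates around $y$ give a segment from $y$ to the boundary of the cube in which $E$ has relative length at least $\e^{-L}/d$. The above, applied on the complexification of this segment, proves the claimed bound for $|F(y)|$. We pass from the cube to the polydisc by applying it in each coordinate, with $E'$ an interval. This only multiplies the exponent by a constant.
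\end{proof}

If $E$ has small capacity, then some polynomial is very small on $E$, but we have no control over its degree. The next lemma shows that in $L^2$ the same rate is attained, up to a constant, in every degree.

We use Ohsawa's extension theorem \cite{Ohsawa} for a point in $\CC^d$: if $\psi$ is plurisubharmonic on $\CC^d$ and $\psi(z_0)=0$, then there is an entire function $P$ with
\begin{equation}\label{eq:ohsawa}
 P(z_0)=1\qquad\text{and}\qquad\int_{\CC^d}\frac{|P|^2\e^{-\psi}}{(1+|z-z_0|^2)^{d+1}}\le C.
\end{equation}
The way it enters is modeled on Demailly's approximation of plurisubharmonic functions \cite{Demailly}.

\begin{lemma}\label{lem:degree}
There is $M_0=M_0(d)$ with the following property. Let $E$ be a measurable subset of a cube $Q$ with $\cp(E,Q)<\e^{-M}$, where $M\ge M_0$. Then for every $n\in\NN$ there is $0\ne P\in\cP_n$ with
\[
 \norm{P}_{L^2(E)}\le\e^{-Mn/(9d)}\norm{P}_{L^2(Q)}.
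\]
\end{lemma}

\begin{proof}
We may assume that $Q=[-1,1]^d$. Choose $m\in\NN$, $P_0\in\cP_m$, and $z_0\in Q$ such that $\varphi=\frac1m\log|P_0|$ satisfies $\varphi(z_0)=0$ and $\varphi\le-M$ on $E$. Let $P$ be given by \eqref{eq:ohsawa} with $\psi=2n\varphi$. Since $\varphi\le\log(1+|z|)+O(1)$, the function $|P|^2(1+|z|^2)^{-n-d-1}$ is integrable. Monomials are orthogonal for this weight, and have finite norm only up to degree $n$. Hence $P\in\cP_n$.

Put $r=\e^{-Mn/(2d)}$ and $\varphi_0=\varphi$, and define
\[
 \varphi_j(z)=\max_{\zeta\in\CC,\,|\zeta|\le r}\varphi_{j-1}(z+\zeta e_j),\qquad j=1,\dots,d.
\]
These functions are plurisubharmonic, and $\varphi_d(x)=\max_{\DD(x,r)}\varphi$. By \eqref{eq:ohsawa} and the mean value inequality,
\begin{equation}\label{eq:meanvalue}
 |P(x)|\le Cr^{-d}\e^{n\varphi_d(x)}\quad\text{for all }x\in Q.
\end{equation}

We show that $\varphi_d$ is close to $\varphi$ on most of $Q$. Consider $\varphi_{j-1}$ as a function $v$ of the $j$-th variable. For almost all real values of the other variables, $v$ is subharmonic, not identically $-\infty$, and at most $\log(1+|\cdot|)+O(1)$. Up to an additive constant, $v$ is then the normalized logarithmic potential of a measure $\nu$ of mass at most one. If $v(s)>-\infty$ and $|\zeta|\le r$, then
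\[
 v(s+\zeta)-v(s)=\int\log\Bigl|1+\frac{\zeta}{s-w}\Bigr|\dd\nu(w)\le\int\Bigl(\frac r{|s-w|}\Bigr)^{1/2}\dd\nu(w).
\]
The integral of the right-hand side over $s\in[-1,1]$ is at most $4\sqrt r$. Summing over $j$, we obtain $\int_Q(\varphi_d-\varphi)\le C\sqrt r$. Thus $\varphi_d\le\varphi+1$ on $Q\setminus Y$, where $|Y|\le C\sqrt r$.

On $E\setminus Y$, inequality \eqref{eq:meanvalue} now gives $|P|\le C\e^{n-Mn/2}$. As $\sup_Q|P|\ge1$, we conclude that
\[
 \norm{P}_{L^2(E)}\le C\bigl(\e^{n-Mn/2}+r^{1/4}\bigr)\sup_Q|P|\le C^n\e^{-Mn/(8d)}\norm{P}_{L^2(Q)}.
\]
In the last step we applied \eqref{eq:remez} to the set where $|P|^2\le2|Q|^{-1}\norm{P}^2_{L^2(Q)}$, which fills at least half of $Q$. The claim follows if $M_0$ is large.
\end{proof}

\section{Proof of Theorem~\ref{thm:gen}}\label{sec:proof}

Here $C$ may depend on $d$ and $\kappa$.

\begin{proof}[Proof of part \textup{(a)}]
Let $f\in\cE_N$, and let $G$ be as in Lemma~\ref{lem:hermite}\,(c). If $K$ is large, part (a) of that lemma shows that $G'=G\cap B(0,R)$ satisfies $\norm{f}^2_{L^2(G')}\ge\frac12\norm{f}^2$.

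Fix $x\in G'$ and take $Q=Q(x,\rho)$ from $\Hyp$. Let $E$ be the set of all $y\in S\cap Q$ with
\[
 |f(y)|^2\le\e^\ell|Q|^{-1}\norm{f}^2_{L^2(S\cap Q)}.
\]
The rest of $S\cap Q$ has measure at most $\e^{-\ell}|Q|$. Hence $\cp(E,Q)\ge\kappa^{\max\{1,\ell/R^2\}}$. We claim that
\begin{equation}\label{eq:point}
 |f(x)|\le\e^{C\ell}\sup_E|f|.
\end{equation}
If $\ell\le R^2$, this follows from Lemma~\ref{lem:cap} with $M=C\ell$, because $x\in G$ and $\sqrt N\rho+\rho^2\le2\ell$. If $\ell>R^2$, write $f=P\e^{-|\cdot|^2/2}$. Since $N\le R^2$ and $|y|^2\le C\ell$ on $Q$, we get
\[
 |f(x)|\le|P(x)|\le\kappa^{-N\ell/R^2}\sup_E|P|\le\e^{C\ell}\sup_E|f|.
\]

From \eqref{eq:point} and $1/R\le\rho\le\ell/R$ we obtain
\[
 |f(x)|^2\le\e^{C\ell}R^d\norm{f}^2_{L^2(S\cap Q(x,\ell/R))}\quad\text{for all }x\in G'.
\]
Integration in $x$ gives $\frac12\norm{f}^2\le\e^{C\ell}(2\ell)^d\norm{f}^2_{L^2(S)}$.
\end{proof}

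\begin{proof}[Proof of part \textup{(b)}]
Let $\rho=\min\{\ell/R,\sqrt\ell\}$, $|x|\le R$, and $Q=Q(x,\rho)$. Suppose that there is $Z$ with $|Z|\le\e^{-\ell}|Q|$ such that $E=(S\cap Q)\setminus Z$ satisfies $\cp(E,Q)<\kappa^{\max\{1,\ell/R^2\}}$. We construct an element of $\cE_N$ that is exponentially small on $S$.

Put $n=\lfloor\min\{\ell,R^2\}\rfloor$, so that $n\max\{1,\ell/R^2\}\ge\ell/2$. If $\kappa_0$ is small enough, Lemma~\ref{lem:degree} provides $0\ne P\in\cP_n$ with
\[
 \norm{P}_{L^2(E)}\le\e^{-7d\ell}\norm{P}_{L^2(Q)}.
\]
Define $g(y)=P(y)\e^{-a|y-x_*|^2/2}$, where
\[
 (x_*,a)=\begin{cases}(x,\,12\ell/\rho^2)&\text{if }\ell\le48R^2,\\(0,\,1)&\text{if }\ell>48R^2.\end{cases}
\]
In both cases $a\ge1$ and $a\rho^2\le12\ell$, and the Gaussian lies between $\e^{-6d\ell}$ and $1$ on $Q$. Thus $\norm{g}_{L^2(E)}\le\e^{-\ell}\norm{g}$.

As a function of $w=\sqrt a(y-x_*)$, the function $g$ belongs to $\cE_n$. In this variable $Q$ contains $Q(0,b)$, with $b^2=12\ell$ in the first case and $b^2=\ell/4$ in the second. Both values are at least $12n$. Parts (a) and (b) of Lemma~\ref{lem:hermite} therefore give
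\begin{align*}
 \norm{g}^2_{L^2(\RR^d\setminus Q)}&\le3d\,\e^{-\ell/48}\norm{g}^2,\\
 \norm{g}^2_{L^2(Z)}&\le C|Z|a^{d/2}n^d\norm{g}^2\le C\ell^{3d/2}\e^{-\ell}\norm{g}^2.
\end{align*}
Altogether, $\norm{g}_{L^2(S)}\le C\e^{-\ell/96}\norm{g}$.

Let $f$ be the orthogonal projection of $g$ onto $\cE_N$. In the second case $f=g$. In the first case we have $an\le12R^2$ and $n\ge\ell/96$. In the variable $w$ the operator $H$ becomes $-a\Delta_w+|x+w/\sqrt a|^2$. For $m\le3n$ it maps $\cE_m$ to $\cE_{m+2}$ with norm at most $C(an+R^2)\le CR^2$. For large $K$ it follows that
\[
 \norm{g-f}\le N^{-n}\norm{H^ng}\le(C/K)^n\norm{g}\le\e^{-n}\norm{g}.
\]
So in both cases $\norm{f}\ge\frac12\norm{g}$ and $\norm{f}_{L^2(S)}\le C\e^{-\ell/96}\norm{f}$. This means that $\sigma_N(S)\ge\ell/96-C$, which contradicts $\ell\ge K(1+\sigma_N(S))$ if $K$ is large.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and verification of the examples}\label{sec:deduce}

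\subsection{Proof of Theorem~\ref{thm:main}}
Assume (ii). We may take $\kappa\le\kappa_0$. For all large $R$, Hypothesis $\Hyp$ holds with $\ell=CR^{1+\beta}$ and the radii $\rho\langle x\rangle^\beta$. Theorem~\ref{thm:gen}\,(a) with $R$ a large multiple of $\sqrt N$ gives (i).

Assume (i), and apply Theorem~\ref{thm:gen}\,(b) with $\kappa=\kappa_0$ and $N=\lceil KR^2\rceil$. We obtain $C_1\ge1$ such that $\Hyp$ holds for all $R\ge1$, with $\ell=C_1R^{1+\beta}$ and the largest admissible radius. Given $x$, choose $R=A\langle x\rangle$, where $A^{1-\beta}=C_1$. Then $\ell\le R^2$, and the radius is $C_1A^\beta\langle x\rangle^\beta$. This is (ii).\qed

\subsection{Verification of Example~\ref{ex:sharp}}
The upper bounds are \cite[Theorems~2.1 and~2.7]{DSV}. For the lower bounds, let $E\subset Q=Q(x,\rho)$ with $\rho\ge1$ be covered by $m$ slabs $\{|y_1-b_j|\le w\}$. We may assume that $|b_j-x_1|\le\rho$. The polynomial $\prod_j(y_1-b_j)$ has modulus at most $w(2\rho)^m$ on $E$. By Chebyshev's theorem its maximum modulus on $Q$ is at least $(\rho/2)^m$. Hence
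\begin{equation}\label{eq:slabs}
 \cp(E,Q)\le4w^{1/m}.
\end{equation}
Put $\alpha=\beta$ for the first set and $\beta=1-\eps+\alpha$ for the second. Fix $\delta\in(0,1)$. For large $R$, the part of either set in $Q(Re_1,\delta R^\beta)$ is covered by $m\le C\delta R^\alpha$ slabs with $w=\exp(-cR^\alpha)$, where $c$ and $C$ do not depend on $\delta$. By \eqref{eq:slabs}, its capacity is less than $\kappa_0$ if $\delta$ is small. Theorem~\ref{thm:gen}\,(b) with $R^2=N/K$ now shows that $K(1+\sigma_N(S))>\delta R^{1+\beta}$.\qed

\begin{remark}\label{rem:notefficient}
For $\beta\ge1$, the same argument in $Q(Re_1,\delta R)$ gives $\sigma_N(S_\beta)\ge cN$ for large $N$. So these sets are not efficient. In particular, condition (b) of Theorem~\ref{thm:control} does not imply condition (a).
\end{remark}

\subsection{Verification of Example~\ref{ex:cantor}}
Let $R\ge1$, $|x|\le R$, and $Q=Q(x,2)$. Choose $k\in\ZZ^d$ with $k+[0,1]^d\subset Q(x,1)$. With $\delta=\exp(-CR^{1+\beta})$, we have $k+h+\cC^d\subset S\cap Q$ for all $h\in[0,\delta]^d$. Let $\nu_h$ be the product of the Cantor probability measures on this set.

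The Cantor measure has a locally bounded logarithmic potential. So if $\nu$ is a factor of $\nu_h$ and $J$ is the corresponding side of $Q$, then $\int\log|s-w|\dd\nu(s)\ge\log\max_{s\in J}|s-w|-C$ for all $w\in\CC$. Factoring a polynomial in one variable at a time, we get
\[
 \int\log|P|\dd\nu_h\ge-Cm\quad\text{for all }P\in\cP_m\text{ with }\sup_Q|P|=1.
\]
Let $Z$ be a Borel set with $|Z|\le\delta^d/2$. By Fubini's theorem there is $h$ with $\nu_h(Z)\le1/2$. The supremum of $|P|$ over $(S\cap Q)\setminus Z$ is then at least $\e^{-2Cm}$. Thus $\Hyp$ holds with a fixed $\kappa$ and $\ell=CR^{1+\beta}$, and Theorem~\ref{thm:gen}\,(a) gives the upper bound.

For the lower bound let $\ell=cR^{1+\beta}$ with a small $c$. For large $R$, the density of $S$ in $Q(Re_1,\ell/R)$ is less than $\e^{-\ell}$. So $\cp_\ell$ vanishes for this cube, and Theorem~\ref{thm:gen}\,(b) applies as before.\qed

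\section{Proof of the results on null-controllability}\label{sec:controlproofs}

\subsection{The necessary conditions}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:line}]
As in \cite{EV,WWZZ}, we test \eqref{eq:obs} on Gaussians. For $f(y)=\e^{-|y-x|^2/2}$ we have
\[
 \e^{-tH}f(y)=\exp\Bigl(-dt-\frac{1-\e^{-4t}}4|x|^2-\frac12|y-\e^{-2t}x|^2\Bigr).
\]
We may assume that $\eps\le1$, and take $T=\eps^2/20$. For $t\le T$ this function is at most $1$, and it is at most $\e^{-|y-x|^2/8}$ outside $B(x,\eps|x|)$. So \eqref{eq:obs} gives
\[
 \e^{-\eps^2|x|^2/10}\le C_\eps\bigl(|S\cap B(x,\eps|x|)|+\e^{-\eps^2|x|^2/8}\bigr),
\]
which implies \eqref{eq:nec}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:negative}]
We count dimensions. The space of eigenfunctions with $Hf=(2N+d)f$ has dimension at least $N^{d-1}/(d-1)!$. Such an $f$ vanishes to order $m$ at a point as soon as the derivatives $\partial^\alpha f$ with $|\alpha|<m$ and $\alpha_d\le1$ vanish there, because the equation determines the others. These are at most $2m^{d-1}$ linear conditions.

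Fix $M>0$. Put $m_j=\lfloor\delta N\rfloor$ for $j\le j_0$ and $m_j=\lfloor MN/\log(1/r_j)\rfloor$ for $j>j_0$. Choose first $j_0$ large and then $\delta$ small, both independent of $N$, such that $2\sum_jm_j^{d-1}<N^{d-1}/(d-1)!$. Then some eigenfunction $f$ with $\norm{f}=1$ vanishes to order $m_j$ at every $x_j$. By Lemma~\ref{lem:hermite}\,(b) and the Schwarz lemma,
\[
 \sup_{B(x_j,r_j)}|f|\le(r_j/t)^{m_j}\e^{C(\sqrt Nt+t^2)}\quad\text{for all }t\ge1.
\]
For $j\le j_0$ take $t=\sqrt N$. The right-hand side is then at most $\e^{-MN}$ for large $N$. For $j>j_0$ take $t=1$. Since $r_j^{m_j+1}\le\e^{-MN}$, this gives
\[
 \norm{f}^2_{L^2(B(x_j,r_j))}\le\e^{C\sqrt N}r_j^{2m_j+d}\le\e^{C\sqrt N-MN}r_j.
\]
The $r_j$ are summable, so $\norm{f}^2_{L^2(S)}\le\e^{-MN/2}$ for large $N$. If $M>8T$, this contradicts \eqref{eq:obs} as $N\to\infty$.
\end{proof}

\subsection{Contact points}\label{ssec:contact}
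The three sufficiency proofs share the following construction. Suppose that \eqref{eq:obs} fails for some $T$. Then it fails for all smaller times, so we may assume that $T\le1$. From now on, constants may depend on $d$, $T$, and $S$. We use Mehler's kernel of $\e^{-tH}$,
\begin{equation}\label{eq:mehler}
 (2\pi\sinh2t)^{-d/2}\exp\Bigl(-\frac{(x-y)\cdot(x-y)}{2\sinh2t}-\frac{\tanh t}2(x\cdot x+y\cdot y)\Bigr),
\end{equation}
which remains valid for $\re t>0$ and $x\in\CC^d$.

For $A\in\NN$ define the barrier
\[
 \Phi(t,x)=\theta(t)(A^2+|x|^2),\qquad\theta(t)=\frac{T^2\tanh(T/2)}{8t(T-t)}.
\]
Its dependence on $t$ is that of the Carleman weights in \cite{FI}. Let $u(t)=\e^{-tH}f$ with $0\ne f\in\bigcup_N\cE_N$. Then $u$ is entire in $(t,x)$, and $|u|\e^{-\Phi}$ attains its maximum $m(u)$ over $(0,T)\times\RR^d$ at some point $(t_0,x_0)$. Since $\theta(T/2)=\frac12\tanh(T/2)$, formula \eqref{eq:mehler} with $t=T/2$ gives $\norm{u(T)}\le C_A\,m(u)$. The admissible $f$ are dense and \eqref{eq:obs} fails. So for every $A$ we can choose $u$ with $\norm{u}_{L^2((0,T)\times S)}\le m(u)$.

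We normalize $u(t_0,x_0)=1$ and put
\[
 R=(A^2+|x_0|^2)^{1/2},\qquad\tau=\min\{t_0,T-t_0\},\qquad\mu=R^2/\tau.
\]
All asymptotic statements about these objects refer to $A\to\infty$, and constants are independent of $A$. Note that $R\to\infty$ and $\Phi(t_0,x_0)\ge c\mu$. Therefore
\begin{equation}\label{eq:small}
 \norm{u}_{L^2((0,T)\times S)}\le\e^{-c\mu}.
\end{equation}
For $|t-t_0|\le\tau/2$ and $j\le2$ we have $|\theta^{(j)}(t)|\le C\tau^{-1-j}$. So $p=\nabla_x\Phi(t_0,x_0)$ and $q=\partial_t\Phi(t_0,x_0)$ satisfy $|p|\le CR/\tau$ and $|q|\le CR^2/\tau^2$. The bound $|u|\le\e^{\Phi-\Phi(t_0,x_0)}$ and Taylor's formula give
\begin{equation}\label{eq:touch}
 |u(t_0+s,x_0+y)|\le\exp\Bigl(qs+p\cdot y+\frac{C_0}\tau\Bigl(|y|^2+\frac{R^2s^2}{\tau^2}\Bigr)\Bigr)
\end{equation}
for all real $s$ with $|s|\le\tau/2$ and all $y\in\RR^d$.

\begin{lemma}\label{lem:complex}
For $0<\nu\le c$ and all complex $s,z$ with $|s|\le\nu\tau$ and $|z|\le\nu R$, we have $|u(t_0+s,x_0+z)|\le C\e^{C\nu\mu}$.
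\end{lemma}

\begin{proof}
Write $u(t_0+s)=\e^{-wH}u(t_0-2\nu\tau)$ with $w=s+2\nu\tau$. Then $\re w\ge\nu\tau$ and $|w|\le3\nu\tau$. For small $\nu$, the kernel \eqref{eq:mehler} at time $w$ and at the points $x_0+z$, $x_0+y$ is therefore bounded by
\[
 C(\nu\tau)^{-d/2}\exp\Bigl(C\nu\mu-\frac{c|y|^2}{\nu\tau}\Bigr).
\]
By \eqref{eq:touch}, $|u(t_0-2\nu\tau,x_0+y)|\le\exp(C\nu\mu+C(R|y|+|y|^2)/\tau)$. Multiply these bounds and integrate in $y$.
\end{proof}

Call a quantity \emph{negligible} if it is $O(\e^{-c\mu})$ for some $c>0$. In each proof below we choose $\nu=\nu(A)\to0$ with $\nu\ge1/R$, and put $I=[t_0-\nu\tau,t_0+\nu\tau]$. Powers of $R$, $\tau$, and $\nu$ are $\e^{o(\mu)}$. By Lemma~\ref{lem:complex} and Cauchy's estimates, $u$ and its first two derivatives in $x$ are bounded by $\e^{o(\mu)}$ for complex $t-t_0=O(\nu\tau)$ and $x-x_0=O(\nu R)$. Chebyshev's inequality and Lemma~\ref{lem:measure} in the variable $t$ then give the following.

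\begin{lemma}\label{lem:time}
Let $x\in Q(x_0,\nu R)$, and let $F=u(\cdot,x)$ or $F=\partial_{x_1}u(\cdot,x)$. If $\norm{F}_{L^2(I)}$ is negligible, then $F$ is negligible on the disc $|t-t_0|\le\nu\tau$. This holds uniformly in $x$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:control}\,(a)}
Suppose that \eqref{eq:obs} fails, and take $u$ as above. Let $\nu\to0$ so slowly that $\ell=\nu R^2$ is at least $K(1+\sigma_{\lceil KR^2\rceil}(S))$. By Theorem~\ref{thm:gen}\,(b), the cube $Q=Q(x_0,\nu R)$ satisfies $\cp_\ell(S,Q)\ge\kappa_0$.

Since $\ell=o(\mu)$, inequality \eqref{eq:small} shows that $\norm{u(\cdot,x)}_{L^2(I)}$ is negligible for all $x\in S\cap Q$ outside a set of measure at most $\e^{-\ell}|Q|$. By Lemma~\ref{lem:time}, $u(t_0,\cdot)$ is thus negligible on a set $E$ with $\cp(E,Q)\ge\kappa_0$. But Lemmas~\ref{lem:cap} and~\ref{lem:complex} give $\sup_E|u(t_0,\cdot)|\ge\e^{-o(\mu)}$, a contradiction.\qed

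\subsection{Proof of sufficiency in Theorem~\ref{thm:line}}
Let $d=1$, assume \eqref{eq:nec}, and suppose that \eqref{eq:obs} fails. The interval $J=Q(x_0,\nu R)$ contains $B(x,\nu|x|/4)$ for some $x$ with $\nu R/2\le|x|\le2R$. If $\nu\to0$ slowly enough, \eqref{eq:nec} therefore gives $|S\cap J|\ge\e^{-\nu R^2}=\e^{-o(\mu)}$.

Write the right-hand side of \eqref{eq:small} as $\eta^4$. Some subinterval of $J$ of length at most $\eta$ meets $S$ in measure at least $\eta\e^{-o(\mu)}\ge4\eta^2$. On half of this intersection we have $\norm{u(\cdot,x)}_{L^2(I)}\le\eta^3$. So this bound holds at two points $a,b\in J$ with $\eta^2\le|a-b|\le\eta$. Comparing $\partial_xu(t,a)$ with the difference quotient, we find
\[
 \norm{\partial_xu(\cdot,a)}_{L^2(I)}\le2\eta+\eta\e^{o(\mu)}.
\]
By Lemma~\ref{lem:time}, the function $u_0(t,x)=u(t,a)+(x-a)\partial_xu(t,a)$ is negligible on the set $\Omega=\{t\in\CC\colon|t-t_0|\le\nu\tau\}\times J$.

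We now solve the equation $\partial_x^2u=(\partial_t+x^2)u$ sideways. It says that $u=u_0+Vu$, where
\[
 Vg(t,x)=\int_a^x(x-y)(\partial_t+y^2)g(t,y)\dd y.
\]
If $g$ is holomorphic in $t$, Cauchy's estimates give
\[
 |V^jg(t_0,x_0)|\le\frac{(\nu R)^{2j}}{(2j)!}\Bigl(\frac j{\nu\tau}+4R^2\Bigr)^j\sup_\Omega|g|.
\]
Since $j^j/(2j)!\le1/j!$, the sum of these coefficients over $j$ is at most $\e^{2\nu\mu}+\e^{3\nu R^2}=\e^{o(\mu)}$. In particular $V^ju(t_0,x_0)\to0$ as $j\to\infty$. Hence $u(t_0,x_0)=\sum_jV^ju_0(t_0,x_0)$ is negligible, which contradicts $u(t_0,x_0)=1$.\qed

\subsection{An uncertainty principle for thin shells}
At the endpoint, analyticity alone no longer gives a contradiction. We shall use in addition that, near a contact point, the frequencies of $u$ lie close to a sphere. Uncertainty principles for such spectra are proved in \cite{GJM} under the geometric control condition. Here the sensor set is only relatively dense, but the function is exponentially small on it. We write $\hat g(\xi)=\int\e^{-i\xi\cdot y}g(y)\dd y$.

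\begin{lemma}\label{lem:shell}
Let $d\ge2$ and $\delta\in(0,1)$. Along a sequence $\lambda\to\infty$, let numbers $0\le k=O(\lambda)$ and functions $g$ on $\RR^d$ be given with the following properties.
\begin{enumerate}[(i)]
\item $g$ and $\hat g$ are uniformly bounded, and $\hat g$ is supported in $\{\bigl||\xi|-k\bigr|\le o(\lambda)\}$.
\item For every fixed $D$ and all large $\lambda$, each cube $Q(y,1)$ with $|y|\le D$ contains a ball of radius $\delta$ on which $|g|\le2\e^{-\lambda}$.
\end{enumerate}
Then $g(0)\to0$.
\end{lemma}

\begin{proof}
Passing to subsequences, we may assume that $k/\lambda$ converges. If $k=o(\lambda)$, then $|g|\le\e^{o(\lambda)}$ on $\DD(0,2)$, and Lemma~\ref{lem:measure} gives the claim. So let $k\asymp\lambda$.

Fix a unit vector $\omega$ and use orthogonal coordinates $y=(s,y')$ with $s=\omega\cdot y$. Put $h=\e^{-iks}g$. On the support of $\hat h$ we have $|k\omega+\zeta|=k+o(k)$, and hence, with $\zeta_1=\omega\cdot\zeta$,
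\begin{equation}\label{eq:parabola}
 |\zeta|\le3k,\qquad|\zeta_1|=\frac{|\zeta|^2}{2k}+o(k).
\end{equation}
Let $n\ge2\sqrt d$ be an integer, to be fixed in Step~3. Until then, $c$ and $C$ do not depend on $n$. All estimates are uniform in $\omega$ and hold for large $\lambda$.

\emph{Step 1: Choice of a segment.}
Let $G$ be the set of centers of the balls of radius $\delta/2$ on which $|g|\le2\e^{-\lambda}$. By (ii), for every fixed $D\ge2\sqrt d$ the set $G$ has density at least $\eta=\eta(d,\delta)>0$ in the cylinder $\{0\le s\le D,\ |y'|\le\sqrt d\}$. So there is $y_0'$ with $|y_0'|\le\sqrt d$ such that $F=\{s\colon(s,y_0')\in G\}$ has density at least $\eta$ in $[0,D]$.

Take $D=n^{\lceil2n/\eta\rceil}$ and divide $[0,D]$ into $n$ equal parts. If $F$ has density less than $\eta/2$ in one part, then in another part its density exceeds that in the whole interval by at least $\eta/(2n)$. In this case we pass to that part and repeat. This cannot happen $\lceil2n/\eta\rceil$ times. We thus find an interval $J\subset[0,D]$ of length $n\ell$, with $1\le\ell\le D$, such that $F$ has density at least $\eta/2$ in each of its $n$ parts. Let $s_0$ be the midpoint of $J$.

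\emph{Step 2: Smallness on a tube.}
Define $h_1$ by $\hat h_1=\e^{-\ell|\zeta|^2/k}\hat h$. This is the convolution of $h$ with a Gaussian probability density whose mass outside $B(0,\delta/4)$ is at most $\e^{-ck/\ell}$. Hence $|h_1(s,y')|\le\e^{-ck/\ell}$ for $s\in F$ and $|y'-y_0'|\le\delta/4$. By \eqref{eq:parabola},
\begin{equation}\label{eq:strip}
 |h_1(s,y')|\le\e^{o(k)}\quad\text{for }|\im s|\le2\ell\text{ and real }y'.
\end{equation}
We apply Lemma~\ref{lem:measure} in the variable $s$ on each of the $n$ parts of $J$. This gives $|h_1(s,y')|\le\e^{-ck/\ell}$ for all $s\in J$ and $|y'-y_0'|\le\delta/4$.

\emph{Step 3: Leaving the tube.}
Define $h_2$ by $\hat h_2=\e^{-n^2\ell^3\zeta_1^2/k}\hat h_1$. This is a Gaussian average of $h_1$ in $s$, and the mass outside $|s|\le n\ell/4$ is at most $\e^{-ck/\ell}$. So $|h_2|\le\e^{-ck/\ell}$ on the ball of radius $\delta/4$ around $(s_0,y_0')$. On the other hand, \eqref{eq:parabola} shows that on $\DD(s_0\omega,4\sqrt d)$
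\[
 \log|h_2|\le\sup_{t\ge0}\Bigl(Ct-\frac{n^2\ell^3t^4}{4k^3}\Bigr)+o(k)\le Cn^{-2/3}\,\frac k\ell+o(k).
\]
We fix $n$ so large that Lemma~\ref{lem:measure} yields $|h_2|\le\e^{-ck/\ell}$ on $Q(s_0\omega,2\sqrt d)$. From now on constants may depend on $n$ and $D$.

The bound \eqref{eq:strip} also holds for $h_2$. Applying Lemma~\ref{lem:measure} $O(D)$ times along lines parallel to $\omega$, we get $|h_2|\le\e^{-ck}$ on $B(0,1/2)$. Moreover, $|h_2(z)|\le\e^{3k|\im z|+o(k)}$. One more application on a small polydisc shows that $|h_2|\le\e^{-ck}$ on a fixed neighborhood of $0$ in $\CC^d$.

\emph{Step 4: Reconstruction of $g(0)$.}
The function $h_2$ is the convolution of $h$ with the normalized Gaussian $c_Mk^{d/2}\e^{-kMy\cdot y}$. Here $M$ is a symmetric matrix whose eigenvalues lie in a fixed compact subset of $(0,\infty)$. For $v\in\RR^d$,
\[
 h_2(iv)=c_Mk^{d/2}\e^{kMv\cdot v}\int\e^{-kMy\cdot y-ik\xi\cdot y}g(y)\dd y,\qquad\xi=\omega-2Mv.
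\]
So the integral is $O(\e^{-ck})$ for $|\xi-\omega|\le\eps$, with $\eps>0$ independent of $\omega$. Multiply it by $k^d\psi(\xi)$, where $\psi\in C_c^\infty(B(\omega,\eps))$, and integrate in $\xi$. This gives
\[
 \int\hat\psi(y)\,\e^{-My\cdot y/k}g(y/k)\dd y\to0.
\]
Since $g$ is bounded, dominated convergence allows us to drop the Gaussian factor. Thus $\int\psi(\xi/k)\hat g(\xi)\dd\xi\to0$. Summing over a finite partition of unity near the unit sphere, we obtain $g(0)\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:control}\,(b)}
Condition (b) implies \eqref{eq:nec}, so by Theorem~\ref{thm:line} we may assume that $d\ge2$. Suppose that \eqref{eq:obs} fails, and take $u$ as in Subsection~\ref{ssec:contact}. Put
\[
 r=r(2R),\qquad L=R/r,\qquad\lambda=\mu/L=Rr/\tau,\qquad\nu=L^{-1/2},
\]
so that $L\to\infty$ and $\lambda\to\infty$. With $a=2(C_0+1)/\tau$, define
\[
 v(y)=u(t_0,x_0+y)\e^{-p\cdot y-a|y|^2},\qquad g_0(y)=v(ry).
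\]
By \eqref{eq:touch}, $|g_0|\le1=g_0(0)$. We show that a small modification of $g_0$ satisfies the hypotheses of Lemma~\ref{lem:shell}.

\emph{Step 1: The spectrum.}
Fix $\xi\in\RR^d$ and put $W=R/\tau+|\xi|$. The function $\Gamma_s(x_0+y)=\exp(-a_s|y|^2-b_s\cdot y+c_s)$ solves $\partial_s\Gamma_s=-H\Gamma_s$ if
\[
 a_s'=1-4a_s^2,\qquad b_s'=2x_0-4a_sb_s,\qquad c_s'=b_s\cdot b_s-2da_s-|x_0|^2.
\]
Take the initial values $a$, $p+i\xi$, and $0$. For real $s$ of either sign with $|s|\le c\tau$, we then have $a/2\le a_s\le2a$ and
\[
 b_s=p+i\xi+O(|s|W/\tau),\qquad\re c_s=s(|p|^2-|\xi|^2-|x_0|^2)+O(1+s^2W^2/\tau).
\]
The integral $\int u(t_0-s,x)\Gamma_s(x)\dd x$ does not depend on $s$ and equals $\hat v(\xi)$. Estimating it by \eqref{eq:touch}, we obtain
\[
 |\hat v(\xi)|\le C\exp\bigl(s(k_0-|\xi|^2)+Cs^2W^2/\tau\bigr),\qquad k_0=|p|^2-|x_0|^2-q.
\]
Since $|k_0|\le CW^2$, we may choose $s=c\tau(|\xi|^2-k_0)/W^2$ with a small $c$. We rescale by $r$ and use $\tau/r^2=L/\lambda$. With $k=r\max\{k_0,0\}^{1/2}=O(\lambda)$, the result is
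\[
 |\hat g_0(\xi)|\le C\exp\Bigl(-\frac{cL}\lambda\cdot\frac{(|\xi|^2-k^2)^2}{(\lambda+|\xi|)^2}\Bigr).
\]
Outside the shell $\bigl||\xi|-k\bigr|\le L^{-1/8}\lambda$, both $\bigl||\xi|-k\bigr|$ and $|\xi|+k$ are at least $cL^{-1/8}(\lambda+|\xi|)$. There we have $|\hat g_0(\xi)|\le C\exp(-c\sqrt L(\lambda+|\xi|))$.

Let $\hat g$ be the restriction of $\hat g_0$ to the shell. Then $|g-g_0|\le\e^{-\lambda}$ on $\RR^d$ for large $A$. So $g$ satisfies (i) of Lemma~\ref{lem:shell}, and $g(0)\to1$. We also see that $|g_0|\le\e^{C\lambda}$ on $\DD(x,1)$ for every $x\in\RR^d$.

\emph{Step 2: Smallness on balls.}
Fix $D$ and let $|y|\le D$. For large $A$ the cube $Q(x_0+ry,r)$ lies in $Q(x_0,\nu R)$, and $S$ has density at least $\e^{-2BL}$ in it. Since $L=o(\mu)$, inequality \eqref{eq:small} and Lemma~\ref{lem:time} show that $u(t_0,\cdot)$ is negligible on half of this part of $S$. Also $r|p|=O(\lambda)=o(\mu)$. So there is $E\subset Q(y,1)$ of density at least $\frac12\e^{-2BL}$ with
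\begin{equation}\label{eq:onE}
 \sup_E|g_0|\le\e^{-c\mu},
\end{equation}
where $c$ does not depend on $D$.

Let $1/\delta\ge2$ be an integer. The set $E$ has at least the same density in some subcube $Q(x,\delta)$ of $Q(y,1)$. The function $m(t)=\log\sup_{\DD(x,t)}|g_0|$ is convex in $\log t$, and $m(1)\le C\lambda$. If $m(\delta)\ge-\lambda$, then $m(2\delta)-m(\delta)\le C\lambda/\log(1/\delta)$, and Lemma~\ref{lem:measure} gives
\[
 \log\sup_E|g_0|\ge m(2\delta)-CL\bigl(m(2\delta)-m(\delta)\bigr)\ge-\lambda-\frac{C\mu}{\log(1/\delta)}.
\]
For a small $\delta$, independent of $A$ and $D$, and for large $A$, this contradicts \eqref{eq:onE}. Hence $m(\delta)<-\lambda$, and $|g|\le2\e^{-\lambda}$ on $Q(x,\delta)$.

Thus $g$ also satisfies (ii) of Lemma~\ref{lem:shell}. The lemma gives $g(0)\to0$, which contradicts $g(0)\to1$.\qed

\end{document}
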